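\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Recovering the wave speed, the source function and the positions of injected droplets from a single time trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing methods that recover both the speed and the source of a wave by means of contrasting droplets use one experiment for each point of the medium. The droplet must be at a known position, and the unknown source must repeat itself exactly. We show that one experiment is enough. A cloud of $N$ droplets with unknown positions and unknown radii is injected, and the pressure is recorded at one point for a finite time. Up to an orthogonal map fixing the receiver, this trace stably determines the droplets, an arbitrary bounded measurable wave speed and an arbitrary nonzero Lipschitz source $J(x,t)$, with errors that tend to zero as $N$ grows. For the droplets, and for the speed in a weak norm, the error is a negative power of $N$. The same holds for the source when the speed is $C^6$, with no assumption on its geodesics. For rough speeds the error in the source is logarithmic, and no power rate holds. The droplet size, the recording time and the tolerated noise are all powers of $N$.
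\end{abstract}

\section{Introduction and statement of the results}
\subsection{Introduction}
Consider a medium of constant mass density whose wave speed $c_0$ equals one outside a bounded subset of $\R^3$, and write $n=c_0^{-2}$. A source $J$, compactly supported in space and time, generates the field $v$ given by
\begin{equation}\label{v}
n(x)v_{tt}-\Delta v=J(x,t)\quad\text{in }\R^3\times(0,\infty),\qquad v|_{t=0}=v_t|_{t=0}=0 .
\end{equation}
The problem is to find both $c_0$ and $J$ from outside. Observing $v$ cannot suffice, since adding $(n\partial_t^2-\Delta)w$ to $J$ changes $v$ only on the support of $w$. Positive results therefore restrict the unknowns. The method of Bukhgeim and Klibanov \cite{BK} treats sources with one unknown spatial factor in a known medium. In photoacoustics the source is an initial pressure. Its joint recovery with the speed has been proved under structural conditions \cite{LU,KU,KL,Mo1}, and the linearized problem is unstable \cite{SU}.

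Contrast agents offer another route. Building on time-harmonic work such as \cite{DGS}, Sini and Wang \cite{SW} recovered a general source in a known homogeneous medium by injecting a small droplet of low bulk modulus. Senapati, Sini and Wang \cite{SSW}, whose paper is our starting point, recovered both $c_0$ and $J$. They assume that $c_0\in C^{15}$, that any two points are joined by a single geodesic, and that the source is active at almost every point. Senapati and Sini \cite{SS} included a variable density by using bubbles. Hou, Sini and Wang \cite{HSW} gave error estimates for a known homogeneous background.

In these time-domain works a single agent is placed at a known point $z$, and the experiment is repeated as $z$ scans the medium. When the speed is unknown, one more recording is made without the agent. The unknown source must therefore be reproduced every time, a difficulty discussed in \cite{SS}. In practice the agents are injected together, and their positions have to be found from the data \cite{Er}. Clouds of droplets have been used to recover a coefficient from time-harmonic boundary measurements, recently with random centers \cite{AS}, but there the waves are sent in by the observer.

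Here we inject a whole cloud at once, let the source act once, and listen at one point. Neither the positions nor the radii of the droplets are known, and there is no reference recording.

\subsection{Statement of the results}
Place the receiver at the origin. Fix an a-priori bound $M\ge2$ and an exponent $Q$. For a cloud of $N$ droplets put
\[
a=N^{-Q},\qquad \Theta=N^{25},\qquad c_1=a/\Theta,\qquad h=N^{-1/4}.
\]
The droplets are balls $D_j=B(z_j,a_j)$ with $a_j=ab_j$, and they all have the wave speed $c_1$. The travel time along a radius of $D_j$ is $\theta_j=\Theta b_j$. With $D=\bigcup_jD_j$, the field $u$ solves
\begin{equation}\label{u}
\big(n1_{\R^3\setminus D}+c_1^{-2}1_D\big)u_{tt}-\Delta u=J,\qquad u|_{t=0}=u_t|_{t=0}=0 .
\end{equation}
The data are the single function $u(0,t)$, $0<t<8\Theta$. We call the configuration $(n,J,(z_j,b_j)_{j\le N})$ \emph{admissible} if the following conditions hold for some compact set $K$, which need not be known.
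\begin{enumerate}
\item[(A1)] The function $n$ is measurable, $1/M\le n\le M$, and $n=1$ outside $K$. The set $\Omega=\{x:\operatorname{dist}(x,K)<1/M\}$ lies in $\{1/M<|x|<M\}$.
\item[(A2)] The source $J$ is $M$-Lipschitz on $\R^4$, is supported in $K\times[0,M]$, and satisfies $\sup|J|\ge1/M$.
\item[(A3)] The centers lie in $\Omega$ and are at least $1/N$ apart. Every point of $\Omega$ is within $h$ of a center.
\item[(A4)] We have $b_j\in[1,5/4]$, and $|m\cdot b|\ge N^{-9}$ for all $m\in\mathbb Z^N$ with $0<\sum|m_j|\le8$.
\end{enumerate}
Corollary \ref{cor} shows that a random cloud satisfies (A3) and (A4) with high probability.

Throughout the paper $Q\ge Q_0(M)$ and $N\ge N_0(M,Q)$, where $Q_0$ and $N_0$ are sufficiently large. We write $X\preceq Y$ if $X\le CY$ with $C$ depending only on $M$. We write $X=\tO(a^p)$ if $|X|\le N^Ca^p$ with $C$ independent of $Q$, $N$ and the configuration.

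The first theorem separates the trace into echoes. A hat denotes the Laplace transform in time. Let $G(x,y,s)$ be the kernel of $(-\Delta+s^2n)^{-1}$, and let $g(x,s)=G(x,0,s)$. For $j\ne l$ set
\begin{gather*}
g_j=g(z_j,s),\qquad v_j=\hat v(z_j,s),\qquad G_{jl}=G(z_j,z_l,s),\\
A_j=g_jv_j,\qquad B_{jl}=G_{jl}(g_jv_l+g_lv_j),\qquad \eta=8\pi c_1/s,\qquad q_j=-e^{-2\theta_js}.
\end{gather*}
For $\alpha\in\mathbb N_0^N$ let $t_\alpha=2\alpha\cdot\theta$, and let $e_j$ denote the unit multi-indices. Put $\sigma=1/\Theta$ and $W=N^{15}$. Fix $\chi\in C_c^\infty(-1,1)$ equal to one on $[-\frac12,\frac12]$, and define the windowed transform
\[
\mathcal Y(t_0,w,s)=\int_0^\infty e^{-st}\chi\Big(\frac{t-t_0}{w}\Big)u(0,t)\,dt .
\]
Lemma \ref{regular} provides a set of frequencies $\mathcal F\subset[-N,N]$, depending on $n$. It omits measure $O(1/N)$ from each unit interval and contains a fixed interval $[s_0,2s_0]$.

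\begin{theorem}\label{echo}
Consider an admissible configuration. For $s\in\sigma+i\mathcal F$ there are numbers $E_\alpha(s)$, $|\alpha|\le3$, such that for $W\le w\le12W$,
\begin{align}
\mathcal Y(t_0,w,s)&=\tO(a^{7/2})&&\text{if }|t_0-t_\beta|\ge w\text{ for all }\beta\in\mathbb N_0^N,\label{empty}\\
\mathcal Y(t_0,w,s)&=q^\alpha E_\alpha+\tO(a^{7/2})&&\text{if }|t_0-t_\alpha|\le w/2,\ |\alpha|\le3.\label{full}
\end{align}
For $j\ne l$ and $k\in\{1,2\}$ they satisfy
\begin{gather}
E_{ke_j}=\eta A_j+\tO(a^2),\qquad E_{ke_j+e_l}=\eta^2B_{jl}+\tO(a^3),\label{AB}\\
E_{e_j}E_{2e_j+e_l}-E_{2e_j}E_{e_j+e_l}=\eta^4A_j^2G_{jl}^2+\tO(a^5).\label{det}
\end{gather}
\end{theorem}

By \eqref{AB} and \eqref{det}, four echoes give the square of the Green's function between two droplets, with the unknown source divided out. This leads to the main result.

\begin{theorem}\label{main}
Suppose that two admissible configurations, the second marked by primes, satisfy
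\begin{equation}\label{data}
\|u(0,\cdot)-u'(0,\cdot)\|_{L^2(0,8\Theta)}\le a^4 .
\end{equation}
Then there is an orthogonal map $R$ of $\R^3$ such that, after relabeling the droplets,
\begin{align}
\max_j\big(|z_j'-Rz_j|+|b_j'-b_j|\big)&\le a^\gamma,\label{pos}\\
\|n-n'\circ R\|_{H^{-2}(\R^3)}&\preceq N^{-1/8},\label{speed}\\
\|J-J'\circ R\|_{L^2(\R^4)}&\preceq(\log N)^{-1/2},\label{log}
\end{align}
where $\gamma=\gamma(M)>0$ and $R$ acts on the space variable. If in addition $\|n\|_{C^6}\le M$, then
\begin{equation}\label{power}
\|J-J'\circ R\|_{L^2(\R^4)}\preceq N^{-\nu}
\end{equation}
with an absolute constant $\nu>0$.
\end{theorem}

The map $R$ cannot be avoided, because rotating or reflecting a configuration about the receiver preserves the trace. Caustics and trapped rays are allowed, and so are regions where $v$ vanishes identically. If $n$ and $n'$ are $M$-Lipschitz, interpolation turns \eqref{speed} into the uniform estimate $\|c_0-c_0'\circ R\|_{L^\infty}\preceq N^{-1/36}$.

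\begin{corollary}\label{cor}
Let $(n,J)$ satisfy (A1) and (A2). Choose the $z_j$ uniformly in $\Omega$ and the $b_j$ uniformly in $[1,5/4]$, all independently. With probability $1-O(1/N)$ the following holds. If the trace is recorded with $L^2$ error at most $a^4/2$, then every admissible configuration that fits the recording within $a^4/2$ satisfies the conclusions of Theorem \ref{main}.
\end{corollary}

The proof rests on the fact that a slow spherical droplet acts as a delay line: it re-emits what it receives after the times $2\theta_j,4\theta_j,\dots$. Condition (A4) keeps the short sums of these delays apart. At zero frequency $G_{jl}$ equals $1/(4\pi|z_j-z_l|)$ whatever the speed is, and this locates the droplets. At a small nonzero frequency $G_{jl}$ gives the speed. Finally, $B_{jl}$ lets us hear the field at $z_j$ through a second droplet $z_l$, which we may choose away from the cut loci.

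Several ingredients have predecessors. Section \ref{sec3} begins with a point-scatterer expansion of the type introduced by Foldy \cite{Fo}; see \cite{MS} for bubbles in the time domain. The equally spaced resonances of a ball, which produce the delays, are used in \cite{HSW}. Lemma \ref{regular} is a version of a theorem of Lafontaine, Spence and Wunsch \cite{LSW}, based on an argument of Tang and Zworski \cite{TZ}. The independence of the static kernel from the speed is used in \cite{LU,Mo2}. Many experiments are encoded in one by a designed source in \cite{HLO}. Finally, \cite{GGTZ} recovers points in a homogeneous space from unlabeled path lengths, and \cite{dH,ISTU} recover a geometry from point sources at unknown positions using a continuum of receivers.

\section{Preliminaries}
Write $B_\rho=B(0,\rho)$, $\mathbb B=B_{M+3}$, $\langle s\rangle=1+|s|$, and
\[
L_s=-\Delta+s^2n,\qquad \Phi_s(x)=\frac{e^{-s|x|}}{4\pi|x|},\qquad \mathcal K(s)f=s^2\,\Phi_s*\big((n-1)f\big)\quad\text{on }L^2(\mathbb B).
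\]
The family $\mathcal K$ is entire. Its Hilbert--Schmidt norm satisfies $\|\mathcal K(s)\|_2\preceq|s|^2$ for $\re s\ge-10$.

\subsection{A-priori estimates}
\begin{lemma}\label{agmon}
Let $n\ge1/M$ be bounded, and let $\phi$ be a real Lipschitz function with $|\nabla\phi|\le\tau'\sqrt n$, where $0\le\tau'<\re s$. For compactly supported $f\in L^2(\R^3)$,
\[
\|e^\phi L_s^{-1}f\|_{L^2}\le\frac{M}{|s|(\re s-\tau')}\|e^\phi f\|_{L^2}.
\]
\end{lemma}
\begin{proof}
By truncation we may assume that $\phi$ is bounded. Multiply $L_sw=f$ by $\bar se^{2\phi}\bar w$, integrate, and take real parts. Since $2|s||w||\nabla\phi||\nabla w|\le\tau'(|\nabla w|^2+|s|^2n|w|^2)$, we obtain
\[
(\re s-\tau')\int\big(|\nabla w|^2+|s|^2n|w|^2\big)e^{2\phi}\le|s|\,\|e^\phi f\|_{L^2}\|e^\phi w\|_{L^2}.\qedhere
\]
\end{proof}
Take $\phi=0$. The identity $(I+\mathcal K)^{-1}=I-s^2L_s^{-1}(n-1)$ gives
\begin{equation}\label{triv}
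\|(I+\mathcal K(s))^{-1}\|\preceq|s|/\re s\qquad(\re s>0).
\end{equation}
Energy estimates for $u$ and $u_t$ show that $u\in C([0,\infty);H^2)$ with polynomial growth, so the trace is continuous. Lemma \ref{agmon} also applies to the coefficient in \eqref{u}. As $\Delta\hat u=s^2\hat u$ near the origin, interior regularity yields
\begin{equation}\label{crude}
|\hat u(0,s)|\preceq\Theta^2\langle s\rangle^2\|\hat J(\cdot,s)\|_{L^2}\qquad(\re s=\sigma).
\end{equation}

Trapped waves may decay very slowly and cover later echoes. The next lemma confines this effect to a small set of frequencies.

\begin{lemma}\label{regular}
Let $r=N^{-14}$. Let $\mathcal F$ be the set of $\omega$ with $2r\le|\omega|\le N$ such that $(I+\mathcal K(s))^{-1}$ exists and has norm at most $N^{16}$ for $|s-i\omega|\le r$. Then $[-N,N]\setminus\mathcal F$ meets every unit interval in measure $O(1/N)$.
\end{lemma}
\begin{proof}
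We use the following properties of the regularized determinant of Hilbert--Schmidt operators \cite[Chapter XI]{DS}:
\begin{gather*}
|{\det}_2(I+S)|\le e^{\|S\|_2^2/2},\qquad |{\det}_2(I+S)|\,\|(I+S)^{-1}\|\le e^{(1+\|S\|_2^2)/2},\\
{\det}_2(I+S)\,{\det}_2(I+S')=e^{\operatorname{tr}SS'}\quad\text{if }I+S'=(I+S)^{-1}.
\end{gather*}
Let $d(s)=\det_2(I+\mathcal K(s))$ and $s_1=1+i\omega_1$, where $|\omega_1|\le N$. Then $|d|\le e^{CN^4}$ for $|s-s_1|\le8$. At $s_1$ we have $S'=-\mathcal K(I+\mathcal K)^{-1}$ and $\|S'\|_2\preceq N^3$ by \eqref{triv}. Hence $|d(s_1)|\ge e^{-CN^6}$.

By Jensen's formula, $d$ has $O(N^6)$ zeros in $|s-s_1|\le4$. Divide $d$ by their Blaschke product and apply Harnack's inequality. This gives $|d(s)|\ge\exp(-CN^6\log N)$ at the points of $|s-s_1|\le2$ whose distance from the zeros is at least $N^{-7}$. Discard the $\omega\in[\omega_1-1,\omega_1+1]$ for which $i\omega$ is within $2N^{-7}$ of a zero. They have measure $O(1/N)$. For the remaining $\omega$,
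\[
\|(I+\mathcal K(s))^{-1}\|\le e^{N^7}\qquad(|s-i\omega|\le N^{-7}).
\]
Now consider the subharmonic function $\log\|(I+\mathcal K)^{-1}\|$ on the half-disc
\[
\{s:|s-r-i\omega|<N^{-7}/2,\ \re s<r\}.
\]
It is at most $N^7$ on the arc, and at most $\log(CN/r)$ on the diameter by \eqref{triv}. Seen from a point with $|s-i\omega|\le r$, the arc has harmonic measure $O(rN^7)=O(N^{-7})$. The norm at such a point is therefore $O(N^{15})$.
\end{proof}

\subsection{Structure of the Green's function}
Wherever $I+\mathcal K(s)$ is invertible, the formulas
\[
G(\cdot,y,s)=(I+\mathcal K(s))^{-1}\Phi_s(\cdot-y),\qquad \hat v(x,s)=\int G(x,y,s)\hat J(y,s)\,dy
\]
continue $G$ and $\hat v$ holomorphically. The kernel $G$ is symmetric in $x$ and $y$. We write
\[
G(x,y,s)=\Phi_0(x-y)+H(x,y,s).
\]

\begin{lemma}\label{green}
Suppose that $\re s\ge-1$ and $\|(I+\mathcal K(s))^{-1}\|\le\Lambda$, where $\Lambda\ge1$. Then for $y\in B_{M+2}$,
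\[
\|H(\cdot,y,s)\|_{H^2(B_{M+2})}+\|\hat v\|_{W^{2,6}(B_{M+2})}+\|g\|_{W^{2,6}(B_{M+2}\setminus B_{1/(2M)})}\preceq\langle s\rangle^4\Lambda .
\]
The same bound holds for $H$ in $C^{1/2}$ in each variable, and for $\hat v$ and $g$ in $C^{1,1/2}$. Of the pointwise conditions on $n$ and $J$, only $0\le n\le M$ and $|J|\preceq1$ are needed.
\end{lemma}
\begin{proof}
We have $\|G(\cdot,y,s)\|_{L^2(\mathbb B)}\preceq\Lambda$ for $y\in\mathbb B$, and hence $|\hat v|\preceq\Lambda$ on $\mathbb B$. Apply interior regularity to $\Delta H=s^2nG$, then to $\Delta\hat v=s^2n\hat v-\hat J$, and to $\Delta g=s^2ng$ away from the origin. Sobolev embedding gives the H\"older bounds.
\end{proof}

Since $|G-\Phi_s(x-y)|\preceq|s|^2\Lambda$, we can fix $s_0=s_0(M)\in(0,1/10)$ such that
\begin{equation}\label{low}
\|\mathcal K(s)\|\le\tfrac12,\qquad\big|4\pi|x-y|\,G(x,y,s)-1\big|\le\tfrac12\qquad(|s|\le4s_0,\ x,y\in\mathbb B).
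\end{equation}
In particular $[s_0,2s_0]\subset\mathcal F$. Note also that $G(x,y,0)=\Phi_0(x-y)$. At high frequency we use the following lower bound.

\begin{lemma}\label{relay}
Suppose that $\|n\|_{C^6}\le M$. There is $\tau_0=\tau_0(M)\ge2$ with the following property. For every $z\in\Omega$ and every $s$ with $\re s=\tau_0$, there is $y\in\Omega$ such that
\[
|y-z|\succeq1,\qquad|G(y,z,s)|\succeq1,\qquad|G(y,0,s)|\succeq1 .
\]
\end{lemma}
\begin{proof}
We use the first term of Hadamard's parametrix. For the moment fix $n\in C^5$ and $z$, and let constants depend on them. Let $\zeta(x,y)$ be the distance in the metric $n\,dx^2$, and write $\zeta=\zeta(\cdot,z)$. The complement $\mathcal O$ of the cut locus of $z$ is open and dense, and $\zeta^2\in C^4(\mathcal O)$. Define $U\in C^2(\mathcal O)$ along minimizing geodesics by
\[
U(\exp_z\xi)=\sqrt{n(z)}\,\exp\Big(\frac14\int_0^1\big(6-n^{-1}\Delta\zeta^2\big)(\exp_zt\xi)\,\frac{dt}t\Big).
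\]
The expression $6-n^{-1}\Delta\zeta^2$ vanishes at $z$, so the integral converges. The function $U$ solves $2\nabla\zeta^2\cdot\nabla U+(\Delta\zeta^2-6n)U=0$. Together with $|\nabla\zeta|^2=n$, this shows that
\[
P=\frac{Ue^{-s\zeta}}{4\pi\zeta}\qquad\text{satisfies}\qquad L_sP=\delta_z-\frac{e^{-s\zeta}\Delta U}{4\pi\zeta}\quad\text{in }\mathcal O .
\]
Let $y_0\in\mathcal O\setminus\{z\}$. Choose $\psi\in C_c^\infty(\mathcal O)$ equal to one near the minimizing geodesic from $z$ to $y_0$. This geodesic is unique, so for some $\epsilon>0$,
\[
\zeta(x,z)+\zeta(x,y_0)\ge\zeta(y_0,z)+4\epsilon\qquad\text{on }\operatorname{supp}\nabla\psi .
\]
Let $V$ be a small ball about $y_0$ on which $\psi=1$ and $\zeta(\cdot,y_0)\le\epsilon$. Put $\tau=\re s\ge2$. Then $\psi P-G(\cdot,z,s)=L_s^{-1}(f_1+f_2)$, where
\[
f_1=-\frac{\psi e^{-s\zeta}\Delta U}{4\pi\zeta},\quad f_2=-[\Delta,\psi]P,\qquad\|e^{\tau\zeta}f_1\|_{L^2}\le C,\quad\|e^{\tau\zeta}f_2\|_{L^2}\le C|s| .
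\]
Apply Lemma \ref{agmon} to $f_1$ with $\phi=(\tau-1)\zeta$, and to $f_2$ with $\phi=(\tau-1)(\zeta(y_0,z)+2\epsilon-\zeta(\cdot,y_0))$. The second weight is at least $(\tau-1)\zeta$ on $V$ and at most $(\tau-1)(\zeta-2\epsilon)$ on $\operatorname{supp}f_2$. Thus, uniformly in $\operatorname{Im}s$,
\begin{equation}\label{wkb}
\Big\|e^{s\zeta}G(\cdot,z,s)-\frac U{4\pi\zeta}\Big\|_{L^2(V)}\le C\big(\tau^{-1}+e^{-2\epsilon\tau}\big).
\end{equation}

Take $x_1\in K$. Choose $y_0\in B(x_1,1/(2M))\setminus\{z\}$ outside the cut loci of both $z$ and $0$. Use \eqref{wkb} for both poles, with one ball $V$ whose closure lies in $B(x_1,1/(2M))\setminus\{z\}$. For a large fixed $\tau$, Chebyshev's inequality gives $y\in V$ at which both Green's functions are bounded below.

It remains to make the constants uniform. The triples $(n,z,x_1)$ lie in a compact subset of $C^5\times\R^3\times\R^3$. Having a unique minimizing geodesic with nonconjugate endpoints is an open condition. Where it holds, $\zeta^2$ and $U$ depend continuously on $(n,z)$, locally in $C^4$ and $C^2$ respectively. Hence the same $y_0,\psi,V,\epsilon$ and constants serve for all nearby triples. A finite covering completes the proof.
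\end{proof}

\section{Proof of Theorem \ref{echo}}\label{sec3}
We first expand the trace to third order in $a$. We then sort the terms by their delays, and finally isolate them with the window.

\medskip\noindent\textbf{Step 1: the multiple scattering expansion.}
Let $G^\flat,H^\flat,g^\flat,v^\flat$ be the functions $G,H,g,\hat v$ for the coefficient $n1_{\R^3\setminus D}$ and the source $J1_{\R^3\setminus D}$. This replacement changes $\mathcal K(s)$ by $O(|s|^2|D|^{1/2})$ in norm. By \eqref{triv} and Lemma \ref{regular}, Lemma \ref{green} therefore applies to these functions with $\Lambda=\tO(1)$, both on the segment $\re s=\sigma$, $|s|\le2N$, and on the discs $|s-i\omega|\le r$ with $\omega\in\mathcal F$. There we also have
\begin{equation}\label{holes}
G^\flat(x,y)-G(x,y)=s^2\int_DG(x,\cdot)\,n\,G^\flat(\cdot,y)=\tO(a),\qquad v^\flat-\hat v=\tO(a),
\end{equation}
because both kernels have $L^2(D)$ norm $\tO(a^{1/2})$.

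Define $\Gamma$ on $D\times D$ to be $H^\flat$ if both points are in the same droplet, and $G^\flat$ otherwise. The functions $g^\flat$ and $v^\flat$ are harmonic in $D$, and so is $\Gamma$ in each variable. By (A3), $\Gamma=\tO(1)$, and its oscillation over one droplet in either variable is $\tO(a^{1/2})$.

Let $\mathcal H$ be the operator on $L^2(D)$ with kernel $\Gamma$. Let $\mathcal N\ge0$ be the direct sum of the Newtonian operators of the droplets, with kernel $\Phi_0$ on each $D_j\times D_j$. Take $s$ on the segment, and put $\kappa=s/c_1$ and $\varphi=(\hat J-\kappa^2\hat u)|_D$. Equation \eqref{u} gives $\hat u=v^\flat+\int_DG^\flat\varphi$. Restricting this to $D$, we find
\[
\varphi=\mathcal T\big(v^\flat-\kappa^{-2}\hat J+\mathcal H\varphi\big),\qquad\mathcal T=-(\kappa^{-2}+\mathcal N)^{-1}.
\]
For $\lambda\ge0$ we have $|1+\lambda\kappa^2|\ge|\kappa|\re(\kappa^{-1}+\lambda\kappa)\ge\sigma/|s|$. Hence $\|\mathcal T\|=\tO(a^{-2})$, while $\|\mathcal H\|=\tO(a^3)$. Therefore
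\begin{equation}\label{neumann}
\hat u(0,s)=v^\flat(0)+\sum_{m\ge0}\int_Dg^\flat\,\mathcal T(\mathcal H\mathcal T)^m\big(v^\flat-\kappa^{-2}\hat J\big),
\end{equation}
and the $m$th term is at most $(N^Ca)^{m+1}$.

Let $T_j(f,f')=\int_{D_j}f\,\mathcal Tf'$. This form is symmetric and invariant under rotations about $z_j$, and $|T_j(f,f')|\le\tO(a)\sup|f|\sup|f'|$. Put $\tau_j=T_j(1,1)$. Since $\mathcal T1$ is radial, the mean value property gives, for harmonic $f$ and $f'$,
\begin{equation}\label{mono}
T_j(f,f')-\tau_jf(z_j)f'(z_j)=T_j\big(f-f(z_j),f'-f'(z_j)\big)=\tO(a)\osc_{D_j}f\,\osc_{D_j}f' .
\end{equation}
In coordinates centered at $z_j$ we also have $T_j(x_i,x_k)=d_j\delta_{ik}$ for some number $d_j$.

To compute $\tau_j$ and $d_j$, note that $w=f+\Phi_0*(1_{D_j}\mathcal Tf)$ solves $\Delta w=\kappa^21_{D_j}w$ when $f=1$ or $f=x_1$. Outside $D_j$ it equals $1+\tau_j/(4\pi|x|)$ or $x_1+d_jx_1/(4\pi|x|^3)$. Inside it is a multiple of $\sinh(\kappa|x|)/|x|$ or of the $x_1$-derivative of this function. Matching the Cauchy data gives
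\begin{equation}\label{ball}
\tau_j=4\pi a_j\Big(\frac{\tanh\mu_j}{\mu_j}-1\Big),\qquad d_j=4\pi a_j^3\Big(\frac{3\coth\mu_j}{\mu_j}-\frac3{\mu_j^2}-1\Big),\qquad\mu_j=\theta_js .
\end{equation}

We now evaluate \eqref{neumann}, using subscripts for values at the centers. Since $\kappa^{-2}=\tO(a^2)$ and $\hat J$ is Lipschitz, the terms containing $\kappa^{-2}\hat J$ add up to $-\kappa^{-2}\sum_j\tau_jg_j^\flat\hat J(z_j,s)+\tO(a^4)$. By \eqref{mono} and the $C^{1,1/2}$ bounds,
\[
T_j(g^\flat,v^\flat)=\tau_jg_j^\flat v_j^\flat+d_j\nabla g^\flat(z_j)\cdot\nabla v^\flat(z_j)+\tO(a^{7/2}).
\]
For $m=1,2$ the function $f_m=(\mathcal H\mathcal T)^mv^\flat$ is harmonic in $D$. It has size $\tO(a^m)$ and oscillation $\tO(a^{m+1/2})$ on each droplet. So \eqref{mono} gives $T_j(g^\flat,f_m)=\tau_jg_j^\flat f_m(z_j)+\tO(a^{7/2})$, and also
\[
f_1(z_j)=\sum_l\Gamma_{jl}\tau_lv_l^\flat+\tO(a^{5/2}),\qquad f_2(z_j)=\sum_l\Gamma_{jl}\tau_lf_1(z_l)+\tO(a^3).
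\]
Collecting the terms, we obtain
\begin{align}
\hat u(0,s)={}&v^\flat(0)+\sum_j\Big[\tau_jg_j^\flat\big(v_j^\flat-\kappa^{-2}\hat J(z_j,s)\big)+d_j\nabla g^\flat(z_j)\cdot\nabla v^\flat(z_j)\Big]\nonumber\\
&+\sum_{j,l}g_j^\flat\tau_j\Gamma_{jl}\tau_lv_l^\flat+\sum_{j,l,k}g_j^\flat\tau_j\Gamma_{jl}\tau_l\Gamma_{lk}\tau_kv_k^\flat+\tO(a^{7/2}).\label{foldy}
\end{align}

\medskip\noindent\textbf{Step 2: sorting by delays.}
On the segment $e^{-5/2}\le|q_j|\le e^{-2}$, and
\[
\tau_j=\eta p_j+\frac\eta2-4\pi a_j,\qquad p_j=\frac{q_j}{1-q_j},\qquad\coth\mu_j=\frac{1-q_j}{1+q_j}.
\]
Insert these expressions in \eqref{foldy} and expand in the $q_j$, treated as independent variables. This defines coefficients $E_\alpha(s)$ such that
\begin{equation}\label{series}
\hat u(0,s)=\sum_\alpha E_\alpha(s)q^\alpha+\tO(a^{7/2}).
\end{equation}
The $E_\alpha$ are holomorphic on each disc $|s-i\omega|\le r$ with $\omega\in\mathcal F$. Denote their suprema on such a disc by $\|E_\alpha\|$. Formula \eqref{foldy} has $O(N^3)$ terms, each containing at most three geometric series. Hence $\sum_\alpha e^{-2|\alpha|}\|E_\alpha\|=\tO(1)$.

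Apart from the terms with $d_j$, which are $\tO(a^3)$ and involve one droplet each, \eqref{foldy} is a cubic polynomial in the $p_j=q_j+q_j^2+\cdots$. Let $A_j^\flat=g_j^\flat v_j^\flat$ and $B_{jl}^\flat=\Gamma_{jl}(g_j^\flat v_l^\flat+g_l^\flat v_j^\flat)$. Reading off the coefficients of $p_j$, $p_j^2$, $p_jp_l$ and $p_j^2p_l$, we get
\begin{align*}
E_{e_j}&=\eta A_j^\flat+\tO(a^2),&E_{2e_j}-E_{e_j}&=\eta^2\Gamma_{jj}A_j^\flat+\tO(a^3),\\
E_{e_j+e_l}&=\eta^2B_{jl}^\flat+\tO(a^3),&E_{2e_j+e_l}-E_{e_j+e_l}&=\eta^3\big(A_j^\flat\Gamma_{jl}^2+\Gamma_{jj}B_{jl}^\flat\big).
\end{align*}
The last expression comes from the paths $(j,l,j)$, $(j,j,l)$ and $(l,j,j)$. The left side of \eqref{det} equals
\[
E_{e_j}(E_{2e_j+e_l}-E_{e_j+e_l})-(E_{2e_j}-E_{e_j})E_{e_j+e_l},
\]
and here the terms with $\Gamma_{jj}$ cancel to leading order. In view of \eqref{holes}, this proves \eqref{AB} and \eqref{det}.

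\medskip\noindent\textbf{Step 3: the window.}
Write $\chi(x)=\int e^{-ix\xi}\rho(\xi)\,d\xi$ with $\rho$ in the Schwartz class. For $s\in\sigma+i\mathcal F$,
\[
\mathcal Y(t_0,w,s)=\int\hat u(0,s+i\xi/w)\,e^{i\xi t_0/w}\rho(\xi)\,d\xi .
\]
By \eqref{crude}, the range $|\xi|>N/2$ contributes at most $C_kN^{C-k}$ for every $k$. In the remaining range $|\xi/w|\le r/2$, and we insert \eqref{series}. We have $q^\alpha(s+i\xi/w)=q^\alpha(s)e^{-i\xi t_\alpha/w}$. By Cauchy's estimates, $E_\alpha(s+i\xi/w)$ differs from its Taylor polynomial of degree $k-1$ at $s$ by at most $C_k\|E_\alpha\|(|\xi|/N)^k$.

Replace each $E_\alpha$ by this polynomial and extend the integrals to $\R$ again. The total error is at most $C_kN^{C-k}$, which is less than $a^4$ if $k$ is large in terms of $Q$. Thus
\[
\mathcal Y(t_0,w,s)=\sum_\beta q^\beta\sum_{m<k}\frac{E_\beta^{(m)}(s)}{m!\,(-w)^m}\,\chi^{(m)}\Big(\frac{t_\beta-t_0}w\Big)+\tO(a^{7/2}).
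\]
This gives \eqref{empty}. Now let $|\alpha|\le3$ and $\beta\ne\alpha$. If $|\beta|\le3$, then $|t_\beta-t_\alpha|\ge2NW$ by (A4). If $|\beta|\ge4$, then $t_\beta-t_\alpha\ge\Theta/2$. So for $|t_0-t_\alpha|\le w/2$ only the term with $\beta=\alpha$ and $m=0$ remains. This proves \eqref{full}.\qed

\section{Proof of Theorem \ref{main}}
In this section $\gamma$ denotes a positive number that depends only on $M$ and is decreased finitely many times. We choose $Q_0$ last, so that each decrease absorbs a factor $N^C$, and so that $a^\gamma\le1/N$. We use the following consequence of the two-constants theorem.
\begin{enumerate}
\item[(P)] Let $f$ be holomorphic and $\tO(1)$ in $|s|<4s_0$. Suppose that $|f|\le a^\gamma$ on $\sigma+iI$, where $I\subset[s_0,2s_0]$ is an interval with $|I|\succeq1$. Then, with a smaller $\gamma$, $|f|\le a^\gamma$ for $|s|\le3s_0$.
\end{enumerate}

\noindent\textbf{Step 1: a region reached by the wave.}
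Let $\varphi_*$ be a mollifier of radius $1/(2M^2)$, centered at a point of $K$ where $|J|$ attains its maximum. The function $t\mapsto\int J\varphi_*\,dx$ is $M$-Lipschitz, is supported in $[0,M]$, and has supremum norm at least $1/(2M)$. Such functions form a compact family, and none has a Fourier transform vanishing on all of $[s_0,2s_0]$. Hence there is an interval $I\subset[s_0,2s_0]$ with $|I|\succeq1$ such that
\begin{equation}\label{test}
\Big|\int\hat v\,L_s\varphi_*\Big|=\Big|\int\hat J\varphi_*\Big|\succeq1\qquad(s\in\sigma+iI).
\end{equation}
For $|s|\le3s_0$ the function $\hat v$ is uniformly Lipschitz in $(x,s)$. After shortening $I$, we thus find a ball $U\subset\Omega$ of radius $\succeq1$ with $|\hat v|\succeq1$ on $U\times(\sigma+iI)$. We call $j$ an \emph{anchor} if $z_j\in U$.

Fix an anchor $j$. By \eqref{low}, all $|g_l|$ are comparable to one and $|G_{jl}|\succeq1$. Shorten $I$ again, so that every $v_l$ varies on $\sigma+iI$ by at most a small constant $\epsilon=\epsilon(M)$. Then $|v_l|\ge\epsilon$ throughout or $|v_l|\le2\epsilon$ throughout. Therefore each $l$ satisfies
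\begin{equation}\label{alt}
|A_l|\succeq1\ \text{ on }\sigma+iI,\qquad\text{or}\qquad l\ne j\ \text{ and }\ |B_{jl}|\succeq1\ \text{ on }\sigma+iI .
\end{equation}

\medskip\noindent\textbf{Step 2: the radii.}
Put $Y_\alpha=q^\alpha E_\alpha$. By \eqref{data}, $\mathcal Y-\mathcal Y'=\tO(a^4)$ for all windows used below. Suppose that $1\le|\alpha|\le3$ and $|Y_\alpha|\succeq|\eta|^2$ on $\sigma+iI$. Compare \eqref{full} for the first configuration with \eqref{empty} for the second, taking $t_0=t_\alpha$ and $w=W$. It follows that $|t'_{\alpha'}-t_\alpha|<W$ for some $\alpha'$. Since $t_\alpha\in[2|\alpha|\Theta,\frac52|\alpha|\Theta]$, and likewise for $t'_{\alpha'}$, we have $|\alpha'|=|\alpha|$.

In the first case of \eqref{alt}, apply this to $\alpha=e_l$, using \eqref{AB}. We obtain $l'$ with $|\theta_l-\theta'_{l'}|<W$. In the second case, apply it to $e_j$, $e_j+e_l$ and $e_j+2e_l$, and call the resulting multi-indices $e_{j'}$, $\alpha'$ and $\beta'$. The three unprimed times form an arithmetic progression, so
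\[
|t'_{e_{j'}}+t'_{\beta'}-2t'_{\alpha'}|<4W .
\]
By (A4), $e_{j'}+\beta'=2\alpha'$. Hence $\alpha'=e_{j'}+e_{l'}$ for some $l'$, and again $|\theta_l-\theta'_{l'}|<W$.

The map $l\mapsto l'$ is injective by (A4), so we relabel to have $l'=l$. Then $|t_\alpha-t_\alpha'|\le6W$ for $|\alpha|\le3$. Using \eqref{full} with $w=12W$ for both configurations, we get
\begin{equation}\label{YY}
Y_\alpha-Y_\alpha'=\tO(a^{7/2})\qquad\big(1\le|\alpha|\le3,\ s\in\sigma+i(\mathcal F\cap\mathcal F')\big).
\end{equation}
By \eqref{AB}, both configurations satisfy
\[
Y_{2e_l}=q_lY_{e_l}+\tO(a^2),\qquad Y_{e_j+2e_l}=q_lY_{e_j+e_l}+\tO(a^3).
\]
Together with \eqref{alt} and \eqref{YY}, this gives $q_l/q_l'=1+\tO(a)$ on $\sigma+iI$. The argument of $q_l/q_l'$ changes by $2|\theta_l-\theta_l'||I|$ along this segment. Hence $\theta_l-\theta_l'=\tO(a)$, which proves the estimate for the radii.

Now $q_l/q_l'=1+\tO(a)$ on all of $\sigma+i[-N,N]$. Multiply \eqref{det} by $q_j^3q_l$ to express it through the $Y_\alpha$. By \eqref{AB} and \eqref{YY}, the two resulting determinants differ by $\tO(a^{9/2})$. We conclude that on $\sigma+i(\mathcal F\cap\mathcal F')$, for all pairs $j\ne l$,
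\begin{equation}\label{close}
|A_j-A_j'|+|B_{jl}-B_{jl}'|+\big|(A_jG_{jl})^2-(A_j'G_{jl}')^2\big|=\tO(a^{1/2}).
\end{equation}

\medskip\noindent\textbf{Step 3: the positions, up to a rigid motion.}
Let $j$ be any anchor and $l\ne j$. On $\sigma+iI$ we have $|A_j|\succeq1$, and $\re(G_{jl}+G_{jl}')\succeq1$ by \eqref{low}. So \eqref{close} and (P) give
\begin{equation}\label{GG}
|G_{jl}-G_{jl}'|\le a^\gamma\qquad(|s|\le3s_0).
\end{equation}
At $s=0$ this says that $|z_j-z_l|=|z_j'-z_l'|+O(a^\gamma)$.

By (A3) there are four anchors $j_0,\dots,j_3$ whose centers span a tetrahedron of volume $\succeq1$. By polarization, the products $(z_l-z_{j_0})\cdot(z_{j_i}-z_{j_0})$ agree with their primed counterparts up to $O(a^\gamma)$. Taking $l$ among the four anchors shows that the linear map sending $z_{j_i}-z_{j_0}$ to $z'_{j_i}-z'_{j_0}$ is within $O(a^\gamma)$ of an orthogonal map $R_0$. Taking general $l$ then gives a rigid motion $Rx=R_0x+x_*$ with
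\begin{equation}\label{rigid}
|z_l'-Rz_l|\le a^\gamma\qquad\text{for all }l .
\end{equation}

\medskip\noindent\textbf{Step 4: the speed.}
We prove \eqref{speed} for any rigid motion $R$ satisfying \eqref{rigid}. Fix an anchor $j$ and take $s=s_0$. Put $\tilde n=n'\circ R$, $\Omega_*=\Omega\cup R^{-1}\Omega'$ and
\[
w(x)=G(x,z_j,s)-G'(Rx,Rz_j,s)=H(x,z_j,s)-H'(Rx,Rz_j,s).
\]
By \eqref{GG} at $s_0$ and at $0$, together with \eqref{rigid} and Lemma \ref{green}, we have $|w(z_l)|\le a^\gamma$ for $l\ne j$. Every point of $\Omega_*$ is within $O(h)$ of such a center, because $\Omega$ and $\Omega'$ are unions of balls of radius $1/M$. The $C^{1/2}$ bound therefore gives $|w|\preceq h^{1/2}$ on $\Omega_*$. Moreover,
\[
(\Delta-s^2\tilde n)w=s^2(n-\tilde n)G(\cdot,z_j,s).
\]
The reciprocal of $G=G(\cdot,z_j,s)$ is
\[
\frac1G=\frac{4\pi|x-z_j|}{1+4\pi|x-z_j|H}.
\]
It is bounded in $H^2(B_{M+2})$. Indeed, this space is an algebra containing $|x-z_j|$, and the denominator has modulus at least $1/2$ by \eqref{low}. Choose $\psi\in C_c^\infty(\Omega_*)$ equal to one near $K\cup R^{-1}K'$, with $\|\psi\|_{C^2}\preceq1$. For $\phi\in H^2(\R^3)$,
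\[
\Big|\int(n-\tilde n)\phi\Big|=s^{-2}\Big|\int w\,(\Delta-s^2\tilde n)\frac{\psi\phi}G\Big|\preceq h^{1/2}\|\phi\|_{H^2}.
\]
This is \eqref{speed}.

\medskip\noindent\textbf{Step 5: the receiver.}
We must show that $x_*$ is small. The quantities $A_j$ and $B_{jl}$ are symmetric in $g$ and $\hat v$. We tell these two functions apart by the fact that only $g$ solves the homogeneous equation in $\Omega$.

Fix an anchor $j$ and put $f(x,s)=v_j\,g'(Rx,s)/g_j'-\hat v(x,s)$. The set $R\Omega$ lies within $2h$ of $\Omega'$, so it stays away from the origin. Hence $L_s(g'\circ R)=s^2(n-\tilde n)\,g'\circ R$ in $\Omega$. By Step 4 and \eqref{test}, $|\int fL_s\varphi_*|\succeq1$ on $\sigma+iI$. As in Step 1, there are a ball $U_1\subset\Omega$ and an interval $I_1\subset I$, both of size $\succeq1$, with $|f|\succeq1$ on $U_1\times(\sigma+iI_1)$.

Let $z_l\in U_1$, $l\ne j$, and $s\in\sigma+iI_1$. Consider the polynomial
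\[
G_{jl}(g_jX-g_l)(v_jX-v_l)=G_{jl}A_jX^2-B_{jl}X+G_{jl}A_l .
\]
Its primed counterpart vanishes at $X=g_l'/g_j'$. By \eqref{close} and \eqref{GG}, its own value there is $O(a^\gamma)$. At this $X$ the factor $v_jX-v_l=f(z_l,s)+O(a^\gamma)$ is bounded away from zero. Thus $g_l/g_j-g_l'/g_j'=O(a^\gamma)$.

By (P) the same holds at $s=0$, where $g_l=1/(4\pi|z_l|)$. With $\lambda=|z_j'|^2/|z_j|^2$, it follows that the quadratic polynomial
\[
|Rx|^2-\lambda|x|^2=(1-\lambda)|x|^2+2R_0x\cdot x_*+|x_*|^2
\]
is $O(a^\gamma)$ on an $O(h)$-dense subset of $U_1$. Its coefficients are then $O(a^\gamma)$, and so is $x_*$. We may therefore replace $R$ by $R_0$ in \eqref{rigid}. This proves \eqref{pos}, and Step 4 gives \eqref{speed} for $R_0$. After applying $R_0^{-1}$ to the second configuration, we assume from now on that $R$ is the identity.

\medskip\noindent\textbf{Step 6: the source.}
Let $|s|\le3s_0$ or $\re s=\tau_0$, with $\tau_0$ from Lemma \ref{relay}. We write $\delta(s)$ for any bound $C\langle s\rangle^kN^{-1/64}$ with $k$ an absolute constant. If $x,y\in B_{M+1}$ and $|x-y|\succeq1$, then
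\begin{equation}\label{Gdiff}
|G(x,y,s)-G'(x,y,s)|=\Big|s^2\int(n-n')\,G(x,\cdot,s)\,G'(\cdot,y,s)\Big|\le\delta(s).
\end{equation}
Indeed, interpolating \eqref{speed} with the $L^2$ bound gives $\|n-n'\|_{H^{-1/4}}\preceq N^{-1/64}$. Near every point, one of the two kernels is in $H^2$ and the other is in $H^{1/4}$. By Lemma \ref{green} and \eqref{triv}, their product has $H^{1/4}(B_{M+2})$ norm $O(\langle s\rangle^k)$. In view of \eqref{pos}, we deduce that $|g_l-g_l'|\le\delta(s)$, and that $|G_{jl}-G_{jl}'|\le\delta(s)$ when $|z_j-z_l|\succeq1$.

Put $F(s)=\hat J(\cdot,s)-\hat J'(\cdot,s)$. We claim that
\begin{equation}\label{impl}
\max_j|v_j-v_j'|\le\delta(s)\qquad\text{implies}\qquad\|F(s)\|_{L^2}\le\delta(s)^{1/3}.
\end{equation}
By (A3) and the Lipschitz bounds, the hypothesis gives $|\hat v-\hat v'|\le\delta(s)$ on $\Omega\cup\Omega'$. The function $F$ is supported in $K\cup K'$, and $F=L_s(\hat v-\hat v')+s^2(n-n')\hat v'$. Testing against $\psi\phi$, with $\psi$ as in Step 4, gives $\|F\|_{H^{-2}}\le\delta(s)$. Interpolation with $\|F\|_{H^1}\preceq1$ proves the claim.

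Since $\partial_tJ$ and $\partial_tJ'$ are bounded in $L^2$, Plancherel's theorem gives, for $\tau\in\{0,\tau_0\}$ and $L\ge1$,
\begin{equation}\label{planch}
\|J-J'\|_{L^2}\preceq L^{1/2}\sup_{|\omega|\le L}\|F(\tau+i\omega)\|_{L^2}+L^{-1}.
\end{equation}

\emph{General speeds.} By \eqref{close} and (P), $|A_j-A_j'|\le a^\gamma$ for $|s|\le3s_0$. There $|g_j|\succeq1$, so \eqref{impl} gives $\|F(s)\|_{L^2}\preceq N^{-1/192}$. The function $F$ is entire and $\|F(s)\|_{L^2}\preceq e^{M|s|}$. The three circles theorem with radii $s_0$, $L$ and $L^2/s_0$ yields
\[
\|F(s)\|_{L^2}\preceq N^{-1/384}e^{CL^2}\qquad(|s|\le L).
\]
In \eqref{planch} take $\tau=0$ and let $L$ be a small multiple of $(\log N)^{1/2}$. This proves \eqref{log}.

\emph{Speeds in $C^6$.} By \eqref{triv} and Lemma \ref{green}, the functions $A_j-A_j'$ and $B_{jl}-B_{jl}'$ are holomorphic and bounded by $N^C|1+s|^k$ in $\re s\ge\sigma$. The set $\mathcal F\cap\mathcal F'$ fills at least half of each unit interval in $[-N,N]$. Seen from $\tau_0+i\omega$ with $|\omega|\le N/2$, the set $\sigma+i(\mathcal F\cap\mathcal F')$ therefore has harmonic measure $\succeq1$. Divide by $(1+s)^k$ and apply the two-constants theorem to \eqref{close}. We obtain
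\begin{equation}\label{high}
|A_j-A_j'|+|B_{jl}-B_{jl}'|\le a^\gamma\qquad(s=\tau_0+i\omega,\ |\omega|\le N/2).
\end{equation}

Let $L=N^\nu$ with $\nu$ small, and let $|\omega|\le L$. For any droplet $j$, take the point $y$ given by Lemma \ref{relay} for $z=z_j$, and a center $z_l$ within $h$ of $y$. Moving from $y$ to $z_l$ changes the two Green's functions by $O(L^kh^{1/2})=o(1)$. Hence
\[
|z_j-z_l|\succeq1,\qquad|G_{jl}|\succeq1,\qquad|g_l|\succeq1 .
\]
From $A_l=g_lv_l$, \eqref{Gdiff} and \eqref{high} we get $|v_l-v_l'|\le\delta(s)$. From $B_{jl}=G_{jl}(g_jv_l+g_lv_j)$ we then get $|v_j-v_j'|\le\delta(s)$. Thus \eqref{impl} applies, and \eqref{planch} with $\tau=\tau_0$ gives
\[
\|J-J'\|_{L^2}\preceq L^kN^{-1/192}+L^{-1}.
\]
A small absolute $\nu$ now proves \eqref{power}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Cover $\Omega$ by $O(h^{-3})$ balls of radius $h/2$ centered in $\Omega$. Each meets $\Omega$ in volume $\succeq h^3$, so it contains no center with probability at most $\exp(-N^{1/4}/C)$. Some pair of centers is closer than $1/N$ with probability $O(N^2N^{-3})$. Each of the $O(N^8)$ inequalities in (A4) fails with probability $O(N^{-9})$. So the true configuration is admissible with probability $1-O(1/N)$, and Theorem \ref{main} applies.
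\end{proof}

\section{Discussions on Theorem \ref{main}}
\begin{enumerate}
\item \emph{The regime.} The bulk modulus of the droplets is of order $c_1^2=a^{2+50/Q}$. For large $Q$ this is close to the scale $a^2$ of \cite{SSW}, but it is not equal to it. The recording time is $8a^{-25/Q}$. The exponents have not been optimized and are far from practical values. What the theorem shows is that polynomial resources suffice. It is a stability estimate, and we make no claim about the cost of computing a configuration that fits the data.

\item \emph{Photoacoustics.} If the source is switched off inside the droplets, the term $\kappa^{-2}\hat J$ disappears from Section \ref{sec3} and nothing else changes. Now let the wave start from an initial pressure $f1_{\R^3\setminus D}$. Convolving its trace with a known pulse $\phi\in C_c^\infty(0,1)$ gives the trace of the source $n(x)f(x)\phi'(t)$, switched off inside the droplets. So the theorem covers the joint recovery of $c_0$ and $nf$ whenever $nf$ is Lipschitz and nonzero.

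\item \emph{The rates.} No rate faster than a power of $N$ is possible, even with exact data. If $K$ is a ball, it contains a ball $B(x_1,\rho)$ free of droplets with $\rho\sim N^{-1/3}$. Let $n$ be smooth and $w=\rho^3\psi((x-x_1)/\rho)\phi(t)$, where $\psi$ and $\phi$ are small fixed bump functions. The source $(n\partial_t^2-\Delta)w$ is uniformly Lipschitz, has $L^2$ norm of order $N^{-5/6}$, and leaves no trace. The following result shows that for rough speeds no power rate holds at all.
\end{enumerate}

\begin{proposition}
Let $M$ be large enough. There are two admissible configurations with the same speed and the same cloud that satisfy \eqref{data}, while $\|J-J'\circ R\|_{L^2}\succeq(\log N)^{-3}$ for every orthogonal $R$.
\end{proposition}
\begin{proof}
We hide the source in a band gap. Let $n_0$ be $\mathbb Z^3$-periodic, equal to $m$ on the ball of radius $\rho$ at the center of each cell and to one elsewhere. Consider $-n_0^{-1}\Delta$ on one cell. Test with the function equal to $\sin(\pi|x|/2\rho)/|x|$ in the ball and to $1/|x|$ outside it, cut off near the boundary of the cell. This bounds the first Dirichlet eigenvalue by $(\pi^2/4+O(\rho))/(m\rho^2)$. The first nonzero Neumann eigenvalue of the unit ball exceeds $4$. Considering functions with mean zero on the ball, we see that the second Neumann eigenvalue of the cell is at least $(m\rho^2/4+C_\rho)^{-1}$. Take $\rho$ small and then $m$ large. Dirichlet--Neumann bracketing gives a closed interval $[\omega_0-\epsilon,\omega_0+\epsilon]\subset(0,\infty)$ whose squares avoid the spectrum in $\R^3$.

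Let $\lambda=(\log N)^3$ and $K=\overline{B(x_1,1)}$ with $|x_1|=3$. Put $n=n_0(\lambda x)$ in $K$, and take any admissible cloud. Let $J$ be supported in $K\times[0,1]$, and set
\[
J'=J+\lambda^{-1}\psi(x)\phi(t)\cos(\lambda\omega_0t).
\]
Here $\psi\in C_c^\infty(B(x_1,\frac12))$ and $\phi\in C_c^\infty(2,3)$ are fixed and nonzero, and $\phi$ is a Gevrey function with $|\hat\phi(\sigma+i\xi)|\preceq e^{-|\xi|^{1/2}}$. Both configurations are admissible for large $M$. The lower bound holds because the time supports of $J$ and $J'-J$ are disjoint.

It remains to estimate the trace generated by $J'-J$ on the line $s=\sigma+i\omega$. By \eqref{crude}, the frequencies with $\big||\omega|-\lambda\omega_0\big|>\epsilon\lambda$ contribute at most $N^C\exp(-\sqrt\lambda/C)$ in $L^2$. This is less than $a^5$.

For the other frequencies, the Combes--Thomas estimate \cite{CT} says that the resolvent of the rescaled periodic medium decays like $e^{-\lambda d/C}$ between sets at distance $d$. Apply it to $G(\cdot,y,s)$ times a cutoff supported in $B(x,d)$. For fixed $d>0$ this gives
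\begin{equation}\label{gap}
|G(x,y,s)|\le N^Ce^{-\lambda d/C}\qquad\text{if }B(x,d)\subset K\text{ and }|x-y|\ge2d .
\end{equation}
Use \eqref{neumann}, and expand $G^\flat$ by iterating the identity in \eqref{holes}. Up to $\tO(a^5)$, the trace is a sum of integrals over paths from $\operatorname{supp}\psi$ to the origin with a bounded number of steps. Each step either stays in one droplet or carries a factor $G$. For a small absolute $d$, every such path has a step to which \eqref{gap} applies. The remaining factors contribute at most $a^{-C}$. Since $e^{-\lambda d/C}$ is smaller than every power of $a$, the transformed trace is $\tO(a^5)$ at these frequencies. Plancherel's theorem gives \eqref{data}.
\end{proof}

\end{document}
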